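\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\B{\mathbb B}
\def\k{\mathbb K}
\def\ku{\k[\![u]\!]}
\def\Fi{\varphi}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\PD{\mathrm{PD}}
\def\Jac{\mathrm{Jac}}

\begin{document}

\title[Semiprojective toric manifolds via a bijection of curves]
{Quantum and symplectic cohomology of semiprojective\\ toric manifolds via a bijection of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

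\begin{abstract}
We give a short proof of the Ritter--\v{Z}ivanovi\'c presentation of quantum and symplectic cohomology for Fano and Calabi--Yau semiprojective toric manifolds, including its equivariant version. In the Fano case the geometry reduces to one bijection: multiplying by a rational map from $\P^1$ to the torus turns the sections counted by a rotation class into the spheres counted by a quantum product of toric divisors. In the Calabi--Yau case the linear relations of the original statement need a correction. We prove the corrected statement, and show by an example that the correction cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The quantum cohomology of a closed Fano toric manifold is generated by the toric divisors, subject to the classical linear relations and to a deformation of the Stanley--Reisner relations. Batyrev \cite{Bat93} found this presentation by describing holomorphic spheres through their homogeneous coordinates, which are polynomials. A sphere meets a toric divisor at a marked point when one of these polynomials has a prescribed linear factor. So dividing by some linear factors and multiplying by others ought to convert one product of divisors into another. This is not yet a proof, because for the integrable complex structure the moduli spaces can have excess components (cf.\ \cite{Sie97,Spi00}). The established proofs go by other routes: torus localisation on spaces of stable maps \cite{Giv98}, vortices \cite{CS06}, or the Seidel representation \cite{Sei97}, as in McDuff--Tolman \cite{MT06}.

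For a non-compact toric manifold $Y$ there are two rings to compute, related by a canonical map $c^*:QH^*(Y)\to SH^*(Y)$. Quantum cohomology was described for all semiprojective $Y$ by Iritani \cite{Iri17a,Iri17b}, using shift operators, and by Smith \cite{Smi20}, using holomorphic discs. Ritter \cite{R14,R16} extended Seidel's construction to manifolds that are convex at infinity, and identified $SH^*(Y)$ with the Jacobian ring of the superpotential under strong assumptions at infinity.

Ritter--\v{Z}ivanovi\'c \cite{RZ25} removed those assumptions. Their argument follows McDuff--Tolman. They construct Floer-theoretic rotation classes for the rotations around the toric divisors, multiply them while keeping track of lifts to a cover of the loop space, and identify them with the divisors by a separate curve count. Continuation maps between different actions then show that these classes become invertible in $SH^*(Y)$.

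The point of this paper is that dividing by linear factors does give a proof, provided that the complex structure is perturbed \emph{only away from the marked points}. In the Fano case this one observation gives the relations and the rotation classes together.

\subsection{Statement of the results}\label{Sec statement}
Let $(Y,\omega)$ be a semiprojective toric manifold with torus $\T\cong(\C^*)^n$, lattice $N=\mathrm{Hom}(\C^*,\T)$, dual lattice $M$, and fan $\Sigma$. Let $e_1,\ldots,e_r$ be the ray generators and $D_1,\ldots,D_r$ the toric divisors. The moment map $\mu$ has image
$$\Delta=\{p\in M_\R:\langle p,e_i\rangle\geq\lambda_i\textrm{ for all }i\}.$$
We call $Y$ {\bf Fano} if $c_1(Y)\in\R_{>0}[\omega]$, and {\bf CY} if $c_1(Y)=0$. We work over the Novikov field $\k$ of series $\sum a_jT^{\alpha_j}$, with real exponents $\alpha_j\to\infty$ and with $a_j$ in an arbitrary field $\B$.

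A vector $v\in N$ defines a $\C^*$-action $\Fi_v$, whose $S^1$-part has Hamiltonian $H_v=\langle\mu,v\rangle$. Put
$$N_0=N\cap|\Sigma|,\qquad N_+=N\cap\mathrm{Int}|\Sigma|.$$
Each $v\in N_0$ has a {\bf rotation class} $Q_{\Fi_v}\in QH^*(Y)$, and each $v\in N_+$ has a symplectic cohomology ring $SH^*(Y,\Fi_v)$; see Section \ref{Sec rotation}. If $v=\sum v_ae_{j_a}\in N_0$ is written in terms of the generators of a cone containing it, we put $x^v=\prod x_{j_a}^{v_a}\in\k[x_1,\ldots,x_r]$.

A set of indices $\wp$ is {\bf primitive} if it is minimal among those whose rays do not span a cone. Put $v_\wp=\sum_{i\in\wp}e_i$. Let $\cJ\subset\k[x_1,\ldots,x_r]$ be generated by the {\bf quantum Stanley--Reisner relations}
\begin{equation}\label{Eq QSR}
\prod_{i\in\wp}x_i-T^{a_\wp}x^{v_\wp},\qquad a_\wp=\min H_{v_\wp}-\sum_{i\in\wp}\lambda_i\qquad(\wp\textrm{ primitive}),
\end{equation}
and by the {\bf linear relations}
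\begin{equation}\label{Eq linear}
\sum_i\langle\xi,e_i\rangle\,\widetilde x_i\qquad(\xi\in M).
\end{equation}
In the Fano case $\widetilde x_i=x_i$. In the CY case, $\widetilde x_i=x_i+(T^{>0}\textrm{-terms})$ is a linear form that takes the value $\PD[D_i]$ under the substitution $x_j\mapsto Q_{\Fi_{e_j}}$; such forms exist by part (1) below. Finally, the superpotential and its Jacobian ring are
$$W=\sum T^{-\lambda_i}z^{e_i},\qquad\Jac(W)=\k[z_1^{\pm1},\ldots,z_n^{\pm1}]/(\partial_{z_1}W,\ldots,\partial_{z_n}W).$$

\begin{thm}[cf.\ {\cite[Sec.1.5]{RZ25}}]\label{Thm main}
Let $Y$ be a Fano or CY semiprojective toric manifold.
\begin{enumerate}
\item If $Y$ is Fano, then $Q_{\Fi_{e_i}}=\PD[D_i]$. If $Y$ is CY, then $Q_{\Fi_{e_i}}=\PD[D_i]+(T^{>0}\textrm{-terms})\in H^2(Y;\k)$.
\item The assignment $x_i\mapsto Q_{\Fi_{e_i}}$ induces an isomorphism
$$\k[x_1,\ldots,x_r]/\cJ\cong QH^*(Y),$$
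which sends $x^v$ to $Q_{\Fi_v}$ for every $v\in N_0$.
\item For every $v\in N_+$, inverting $x^v$ gives
$$QH^*(Y)[Q_{\Fi_v}^{-1}]\;\cong\;\k[x_1^{\pm1},\ldots,x_r^{\pm1}]/\cJ\;\cong\;SH^*(Y,\Fi_v)\;\cong\;\Jac(W),$$
where $Q_{\Fi_{e_i}}\mapsto x_i\mapsto c^*Q_{\Fi_{e_i}}\mapsto T^{-\lambda_i}z^{e_i}$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{Rmk CY}
In the Fano case this is exactly the statement of \cite{RZ25}. In the CY case, that statement has $x_i$ in place of $\widetilde x_i$ in \eqref{Eq linear}. Read literally, it is false: for $\cO(-2)\to\P^1$ the rotation classes do not satisfy those relations (Section \ref{Sec example}). The linear relations have to be imposed on the divisor classes, as they are in \eqref{Eq linear}. Gonz\'alez--Iritani observed the same phenomenon for closed semi-Fano toric manifolds \cite[Rmk.3.9]{GI12}.
\end{rmk}

The Fano case follows by elementary algebra from the next identity, which is the core of the paper.

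\begin{thm}\label{Thm key}
Let $Y$ be Fano. For any indices $i_1,\ldots,i_k$, with repetitions allowed,
$$T^{\lambda_{i_1}+\cdots+\lambda_{i_k}}\;\PD[D_{i_1}]\star\cdots\star\PD[D_{i_k}]=T^{\min H_v}\,Q_{\Fi_v},\qquad\textrm{where }v=e_{i_1}+\cdots+e_{i_k}.$$
\end{thm}

The right-hand side depends only on $v$, which gives the relations \eqref{Eq QSR}. The proof matches the curves counted on the two sides, one by one, by sending a section $s$ of the clutching bundle of $\Fi_v$ to the sphere
$$f(t)=\Fi_{e_{i_1}}(t-t_1)\cdots\Fi_{e_{i_k}}(t-t_k)\cdot s(t).$$
The Fano condition serves only to exclude bubbles. At the marked points $t_l$, where the complex structure is not generic, this comes down to the fact that no sphere of Chern number one meets the open orbit.

\begin{ex}
For $\cO(-1)\to\P^1$ we have $e_3=e_1+e_2$, and we may take all $\lambda_i=-1$. The lists $(1,2)$ and $(3)$ have the same sum, so $\PD[D_1]\star\PD[D_2]=T\,\PD[D_3]$. With $h=\PD[D_1]=\PD[D_2]=-\PD[D_3]$, we recover $QH^*=\k[h]/(h^2+Th)$ and $SH^*=\k[h]/(h+T)$, as in \cite{R14}.
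\end{ex}

The argument also works in families. Fix $v\in N_+$ and let $S^1$ act through $\Fi_v$. As in \cite{RZ24}, assume $\mathrm{char}\,\B=0$, and let $E^-QH^*(Y)$ and $E^-SH^*(Y,\Fi_v)$ be the equivariant theories over $\ku$, for the weight $(1,0)$, that is, without loop rotation. Write $[D_i]_{S^1}$ and $EQ_{\Fi_w}$ for the equivariant divisor and rotation classes. Let $\cJ_u$ be generated by \eqref{Eq QSR} and by
\begin{equation}\label{Eq equiv linear}
\sum_i\langle\xi,e_i\rangle\,\widetilde x_i-\langle\xi,v\rangle u\qquad(\xi\in M),
\end{equation}
where $\widetilde x_i$ is defined as before, using the equivariant classes.

\begin{thm}\label{Thm equiv}
If $Y$ is Fano, then $EQ_{\Fi_{e_i}}=[D_i]_{S^1}$. If $Y$ is CY, this holds up to $T^{>0}$-terms of degree two. In both cases $x^w\mapsto EQ_{\Fi_w}$, for $w\in N_0$, defines isomorphisms
$$\ku[x_1,\ldots,x_r]/\cJ_u\cong E^-QH^*(Y),\qquad\ku[x_1^{\pm1},\ldots,x_r^{\pm1}]/\cJ_u\cong E^-SH^*(Y,\Fi_v),$$
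the second being the localisation of the first at $x^v$. In the Fano case, $x_i\mapsto T^{-\lambda_i}z^{e_i}$ identifies the second ring with the equivariant Jacobian ring $\ku[z^{\pm1}]/(z_a\partial_{z_a}W-v_au:a=1,\ldots,n)$, where $v=(v_1,\ldots,v_n)\in\Z^n$.
\end{thm}

\begin{rmk}
The equivariant statement in \cite{RZ25} lists only the linear relations with $\langle\xi,v\rangle=0$, and ends with $\Jac(W)$. The case $Y=\C$ shows that it must be read as above: there $E^-QH^*=\ku$ and $E^-SH^*=\k(\!(u)\!)$, whereas $\Jac(W)=0$.
\end{rmk}

\subsection{Relation to earlier work}
We use no result proved in \cite{RZ25}. We quote three things: the classical topology of toric manifolds; the standard theory of pseudoholomorphic spheres and sections \cite{MS12}; and the general theorem that $c^*$ is a localisation (Theorem \ref{Thm localisation}). The last is not specific to toric manifolds, and it is also the starting point of \cite{RZ25}.

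The proof needs no Floer theory for non-contracting actions, no continuation maps between different actions, and no lifts. It also avoids virtual classes, torus localisation, discs and vortices. In the Fano case, the multiplicativity of rotation classes and their identification with the divisors are both outputs of Theorem \ref{Thm key}. In the CY case we obtain multiplicativity from Seidel's gluing argument in the usual way, and the only simplification there is that we work with sections throughout.

Several ingredients are borrowed. The map $s\mapsto f$ is a classical elementary modification of bundles, and it is implicit in \cite{Bat93}. Chan--Lau--Leung--Tseng \cite{CLLT17} use a related correspondence between discs and sections of clutching bundles. The monoid ring $\k[N_0]$ and the bundles attached to $v\in N_0$ appear in \cite{Iri17a,Iri17b}; see also \cite{Smi20}. The lower bound in Lemma \ref{Lm leading} is of the same kind as those in \cite{MT06,GI12}, and Lemma \ref{Lm rank} is a finite-dimensional form of \cite[Lemma 5.1]{MT06}. What appears to be new is the bijection for perturbed curves in Section \ref{Sec Fano}.

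\section{Semiprojective toric manifolds}

\subsection{Notation and classical facts}\label{Sec classical}
{\bf Semiprojective} means that $Y$ is a smooth quasi-projective toric variety whose fan has convex support of dimension $n$. We write $I$ for its complex structure and $\chi^m$ for the character $m\in M$. Throughout, $\dim$ denotes half the real dimension. The following facts can be found in \cite{CLS11,HS02}.

\begin{enumerate}
\item[(T1)] Choose non-zero generators $m_1,\ldots,m_\nu$ of the monoid $M\cap|\Sigma|^\vee$. The $\chi^{m_a}$ are holomorphic on $Y$ and define a proper map $Y\to\C^\nu$. A vector $v\in N$ lies in $N_0$ exactly when all $\langle m_a,v\rangle\geq0$. It lies in $N_+$ exactly when all $\langle m_a,v\rangle>0$, which is the condition for $\Fi_v$ to be contracting.
\item[(T2)] $[\omega]=-\sum\lambda_i\PD[D_i]$ and $c_1(Y)=\sum\PD[D_i]$. Intersection numbers with the $D_i$ identify $H_2(Y;\Z)$ with $\{(d_i)\in\Z^r:\sum d_ie_i=0\}$.
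\item[(T3)] Via $x_i\mapsto\PD[D_i]$, the ring $H^*(Y;\Z)$ is the quotient of $\Z[x_1,\ldots,x_r]$ by the monomials $\prod_{i\in\wp}x_i$ for $\wp$ primitive and the forms $\sum\langle\xi,e_i\rangle x_i$. The group $H_*(Y;\Z)$ is free, with a basis consisting of compact toric submanifolds.\footnote{For generic $v\in N_+$, the function $H_v$ is a proper Morse function, bounded below, with even indices. Take the closures of its descending manifolds.}
\item[(T4)] The complement $U_i$ of $\bigcup_{j\neq i}D_j$ is a chart $\C\times(\C^*)^{n-1}$. In it, $D_i$ is the zero set of the first coordinate, and $\Fi_{e_i}(\zeta)$ multiplies that coordinate by $\zeta$ and fixes the others.
\end{enumerate}

\subsection{The monoid ring}
Let $\k[N_0]\subset\k[N]=\k[z_1^{\pm1},\ldots,z_n^{\pm1}]$ be the span of the $z^v$ with $v\in N_0$. It is a subring because $|\Sigma|$ is convex. Define
$$\theta:\k[x_1,\ldots,x_r]\to\k[N_0],\qquad x_i\mapsto T^{-\lambda_i}z^{e_i}.$$

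\begin{lm}\label{Lm monoid}
\begin{enumerate}
\item $\theta(x^v)=T^{-\min H_v}z^v$. Hence $\theta$ is surjective and kills the relations \eqref{Eq QSR}.
\item $a_\wp>0$. If $Y$ is Fano or CY then $\deg x^{v_\wp}\leq|\wp|$, with equality in the CY case.
\item $\k[N_0][z^{-v}]=\k[N]$ for every $v\in N_+$.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The function $H_{e_i}$ attains its minimum $\lambda_i$ exactly on $D_i$. The divisors belonging to a cone have a common point, so $\min H_v=\sum v_a\lambda_{j_a}$ when $v=\sum v_ae_{j_a}$ lies in that cone.

(2) The divisors indexed by $\wp$ have no common point, so $\min H_{v_\wp}>\sum_{i\in\wp}\lambda_i$. By (T2), the difference of the two expressions for $v_\wp$ is a class $\beta\in H_2(Y;\Z)$ with $\omega(\beta)=a_\wp>0$ and $c_1(\beta)=|\wp|-\deg x^{v_\wp}$.

(3) For any $w\in N$ we have $w+\ell v\in N_0$ when $\ell$ is large.
\end{proof}

\section{Rotation classes}\label{Sec rotation}

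From now on $Y$ is Fano or CY.

\subsection{The clutching bundles}
For $v\in N_0$, define a holomorphic $Y$-bundle over $\P^1$ by
$$E_v=\big((\C^2\setminus0)\times Y\big)/\C^*,\qquad(\tau,y)\sim(\zeta\tau,\Fi_v(\zeta)^{-1}y).$$
We use the coordinate $t=\tau_1/\tau_0$ on $\P^1$, and identify the fibre over $\infty$ with $Y$ by taking $\tau=(0,1)$. Note that $E_0=\P^1\times Y$. Each $D_j$ sweeps out a divisor $\widehat D_j\subset E_v$. For a section $s$, put
$$d_j(s)=s\cdot\widehat D_j,\qquad d(s)=\sum d_j(s),\qquad\Omega(s)=-\sum\lambda_jd_j(s).$$
Then $d(s)$ is the vertical Chern number, and on classes in a fibre $d$ and $\Omega$ equal $c_1$ and $\omega$.

For $m\in M$, the meromorphic function $\tau_0^{\langle m,v\rangle}\chi^m$ on $E_v$ has divisor $\langle m,v\rangle(\textrm{fibre})+\sum\langle m,e_j\rangle\widehat D_j$. Therefore $\sum d_j(s)e_j=-v$, and for every $p\in\Delta$,
\begin{equation}\label{Eq Omega}
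\Omega(s)=\langle p,v\rangle+\sum_j\big(\langle p,e_j\rangle-\lambda_j\big)\,d_j(s).
\end{equation}
Taking $p=\mu(y)$ shows that the constant section at a $\Fi_v$-fixed point $y$ has $\Omega=H_v(y)$.

An almost complex structure $J$ on $E_v$ is {\bf admissible} if the projection to $\P^1$ is $J$-holomorphic, $J$ is $\omega$-tame on the fibres, and $J=I$ outside a compact set. Consider the function
\begin{equation}\label{Eq rho}
\rho_v[\tau,y]=\sum_a|\tau|^{2\langle m_a,v\rangle}\,|\chi^{m_a}(y)|^2.
\end{equation}

\begin{lm}\label{Lm max}
The function $\rho_v$ is proper, and it is constant on compact connected $I$-holomorphic curves. If $J=I$ on $\{\rho_v>R\}$, then a compact connected $J$-holomorphic curve that meets $\{\rho_v\leq R\}$ is contained in it.
\end{lm}
\begin{proof}
Properness follows from (T1), by normalising $|\tau|=1$. Since $\langle m_a,v\rangle\geq0$, the function $\rho_v$ is a sum of squared moduli of holomorphic functions. So it is plurisubharmonic, and the maximum principle applies.
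\end{proof}

\subsection{Counting sections}\label{Sec counting}
Fix a compact toric submanifold $C\subset Y$, indices $i_1,\ldots,i_k$, and distinct points $t_1,\ldots,t_k\in\C$. Consider $J$-holomorphic sections $s$ of $E_v$ with
\begin{equation}\label{Eq constraints}
s(\infty)\in C,\qquad s(t_l)\in\widehat D_{i_l}\quad(l=1,\ldots,k).
\end{equation}
The expected dimension is $\dim C+d(s)-k$, and we call $s$ {\bf rigid} if this is zero. A {\bf stable section} is a section, called its principal component, with trees of bubbles attached in finitely many fibres.

By Lemma \ref{Lm max}, all stable sections through $C$ stay in a compact set. So the theory for closed manifolds applies \cite[Ch.6 and 8]{MS12}, \cite{Sei97,R14}. For generic admissible $J$, the signed count of rigid solutions of \eqref{Eq constraints}, weighted by $T^{\Omega(s)}$, is independent of $J$ and is a linear function of $[C]$. It therefore defines a class in $H^*(Y;\k)$. We use the following standard facts about these classes.

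\begin{enumerate}
\item[(S1)] For $v=0$ the class is $\PD[D_{i_1}]\star\cdots\star\PD[D_{i_k}]$, which means $1$ if $k=0$ \cite[Sec.11.1]{MS12}.
\item[(S2)] For $k=0$ denote the class by $Q_v$. The rotation class is $Q_{\Fi_v}=T^{-\min H_v}Q_v$, so that the constant sections at the minimum of $H_v$ have weight $T^0$. We take this as the definition. The Floer-theoretic definition in \cite{RZ23,RZ25} is a composite of PSS, continuation and Seidel maps, which glue to this count of sections \cite{R14}.
\item[(S3)] In a given homology class, a non-generic admissible $J$ gives the same count, provided that all stable sections satisfying \eqref{Eq constraints} are bubble-free and cut out transversely. This follows from Gromov compactness and the implicit function theorem.
\end{enumerate}

\subsection{Symplectic cohomology}
For $v\in N_+$, suitable positive powers of the $\chi^{m_a}$ all have the same $\Fi_v$-weight. They give a proper holomorphic map $\Psi:Y\to\C^\nu$ that is equivariant for a scalar action. This is the hypothesis of the following theorem, our only input from Floer theory.

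\begin{thm}[{\cite[Thm.1.1]{RZ23}, \cite{RZ24}}]\label{Thm localisation}
Let $Y$ be a Fano or CY K\"ahler manifold with a holomorphic $\C^*$-action $\Fi$ whose $S^1$-part is Hamiltonian. Suppose there is a proper holomorphic map $Y\to\C^\nu$ intertwining $\Fi$ with a scalar action of positive weight. Then $c^*$ identifies $SH^*(Y,\Fi)$ with $QH^*(Y)[Q_\Fi^{-1}]$. In characteristic zero and for the weight $(1,0)$, it likewise identifies $E^-SH^*(Y,\Fi)$ with $E^-QH^*(Y)[EQ_\Fi^{-1}]$.
\end{thm}

\section{Products of toric divisors in the Fano setting}\label{Sec Fano}

We now prove Theorem \ref{Thm key}. Let $v=e_{i_1}+\cdots+e_{i_k}$, and fix $C$ and $t_1,\ldots,t_k$ as above. By (S1) and (S2), we have to compare two counts:
\begin{enumerate}
\item[(A)] rigid sections $f$ of $E_0=\P^1\times Y$ with $f(\infty)\in C$ and $f(t_l)\in D_{i_l}$ for all $l$;
\item[(B)] rigid sections $s$ of $E_v$ with $s(\infty)\in C$.
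\end{enumerate}
As $Y$ is Fano, $\Omega$ is constant in each of the two counts, and every bubble has Chern number at least one.

\subsection{The modification}
Over $\P^1\setminus\{t_1,\ldots,t_k\}$ there is an isomorphism of holomorphic bundles
$$G:E_v\to E_0,\qquad[\tau,y]\mapsto\Big([\tau],\ \prod_l\Fi_{e_{i_l}}(\tau_1-t_l\tau_0)\cdot y\Big).$$
It is well-defined because $\sum e_{i_l}=v$, and it is the identity over $\infty$. Near $t_l$, trivialise $E_v$ so as to absorb the factors that are regular there. Then on the chart $U_{i_l}$ from (T4),
\begin{equation}\label{Eq local}
G(t,y_1,y_2,\ldots,y_n)=(t,\,(t-t_l)y_1,\,y_2,\ldots,y_n).
\end{equation}

\subsection{The perturbation}
Choose a closed disc $O\subset\P^1$ centred at $\infty$ that contains no $t_l$, and a relatively compact neighbourhood $V\subset Y$ of the level set of $\rho_0$ containing $C$. Let $J$ be an admissible structure on $E_0$ that is $C^\infty$-close to $I$ and equals $I$ outside $O\times V$. Then $G^*J$ extends by $I$ over the fibres at the $t_l$. The extension is close to $I$, so it is admissible on $E_v$. We use $J$ for (A) and $G^*J$ for (B).

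\begin{lm}\label{Lm transversality}
For generic such $J$, the following hold on both bundles.
\begin{enumerate}
\item The sections $s$ with $s(\infty)\in C$ are cut out transversely, in dimension $\dim C+d(s)$.
\item Consider stable sections in the classes counted by (A) or (B) whose bubble tree over $\infty$ meets $C$ and has Chern number $b\geq1$. Their principal components $s$ are covered by countably many manifolds of dimension at most $\dim C+d(s)+b-1$.
\end{enumerate}
On all these manifolds, evaluation at $(t_1,\ldots,t_k)$ is transverse to every product of $\T$-orbits.
\end{lm}
\begin{proof}
This is the usual transversality argument. We check that the allowed perturbations suffice for it.

The bubble trees in (2) have bounded area. For $J=I$ they lie in the level set of $\rho_0$ containing $C$, by Lemma \ref{Lm max}. So by Gromov compactness they lie in $V$ when $J$ is close to $I$. We may therefore choose $J$ over $\infty$ to be regular for the simple stable maps that underlie them \cite[Ch.6]{MS12}. The points joined to $C$ by such a tree are then covered by manifolds of dimension at most $\dim C+b-1$.

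Every section in (1) or (2) thus passes through the interior of $O\times V$. There we can add an arbitrary small inhomogeneous term to the Cauchy--Riemann equation by varying $J$. Suppose a form annihilates these variations, and also the image under the linearised operator of the vector fields vanishing at $t_1,\ldots,t_k,\infty$. It solves the adjoint equation away from those points and vanishes on an open set, so it is zero by unique continuation. Hence the universal moduli space is smooth, and its evaluation map at $(t_1,\ldots,t_k,\infty)$ is a submersion. The Sard--Smale theorem gives a residual set of $J$ for each bundle, and we take $J$ in their intersection.
\end{proof}

\subsection{Absence of bubbles}

\begin{lm}\label{Lm no bubbles}
In the classes counted by (A) and (B), a stable section that satisfies the constraints has no bubbles. At each $t_l$ it meets no toric divisor other than the one imposed there, if any.
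\end{lm}
\begin{proof}
Let $L$ be the set of those $l$ for which a divisor constraint at $t_l$ is carried by a bubble tree; in case (B) it is empty. Let $b'$ be the total Chern number of the bubbles that are not over $\infty$. Let $\epsilon=1$ if there is a bubble over $\infty$, and $\epsilon=0$ otherwise.

The principal component $s$ satisfies the divisor constraints for $l\notin L$. By Lemma \ref{Lm transversality} and the rigidity of the total class, it lies in a manifold of dimension at most
$$|L|-b'-\epsilon.$$
But $b'\geq|L|$. So $\epsilon=0$, $b'=|L|$, and the manifold has dimension zero. By transversality, $s$ then meets no further toric divisor at any $t_l$.

Suppose $l\in L$. Then $s(t_l)$ lies in the open orbit, and the tree over $t_l$ is a single $I$-holomorphic sphere of Chern number one through that point. This sphere lies in no $D_j$, so its intersection numbers satisfy
$$d_j\geq0,\qquad\sum d_j=1,\qquad\sum d_je_j=0.$$
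That is impossible, since no $e_j$ is zero. Hence $L=\emptyset$ and $b'=0$.
\end{proof}

By (S3), the structures $J$ and $G^*J$ therefore compute the two invariants.

\subsection{The bijection}

\begin{proof}[Proof of Theorem \ref{Thm key}]
By Lemma \ref{Lm no bubbles}, all solutions of (A) and (B) take their value at $t_l$ in the chart $U_{i_l}$. They are $I$-holomorphic near $t_l$.

Let $s$ solve (B). By \eqref{Eq local}, $f=G\circ s$ extends holomorphically over each $t_l$, with $f(t_l)\in D_{i_l}$. Conversely, let $f$ solve (A). Its first coordinate near $t_l$ is divisible by $t-t_l$, so $s=G^{-1}\circ f$ extends holomorphically over each $t_l$.

In both directions, $G$ identifies the pull-backs of the line bundles $\cO(\widehat D_j)$ away from the $t_l$. By \eqref{Eq local}, this identification has a simple zero at $t_l$ if $j=i_l$, and is regular and non-zero there otherwise. Thus $d_j(f)=d_j(s)+\#\{l:i_l=j\}$, which gives
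\begin{equation}\label{Eq weights}
d(f)=d(s)+k,\qquad\Omega(s)=\Omega(f)+\lambda_{i_1}+\cdots+\lambda_{i_k}.
\end{equation}
The first equation says that $f$ is rigid exactly when $s$ is. So $G$ is a bijection between (B) and (A).

It remains to compare signs. The condition at $\infty$ is common to both problems, so we drop it and compare the orientations of the resulting moduli spaces. The complex-linear map $dG$ intertwines the linearised operators at $s$ and $f$, whose antilinear parts are supported over $O$. Orientations are defined by scaling those parts to zero, through operators $\mathcal D^\kappa$ with $\kappa\in[0,1]$, and using the complex orientation at $\kappa=0$.

By unique continuation, there is a finite-dimensional complex space $Z$ of $(0,1)$-forms supported in $O$ that covers the cokernels of both problems for all $\kappa$. A solution $\eta$ of $\mathcal D^\kappa\eta\in Z$ is holomorphic near each $t_l$. So by \eqref{Eq local}, $dG$ identifies the solutions along $s$ with those solutions along $f$ that are tangent to $D_{i_l}$ at each $t_l$. This identification is continuous in $\kappa$ and complex-linear at $\kappa=0$. Hence it preserves orientations.

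By the second equation in \eqref{Eq weights}, the two sides of the theorem agree on $[C]$. Such classes span $H_*(Y;\Z)$ by (T3).
\end{proof}

\begin{cor}\label{Cor Fano}
If $Y$ is Fano, then $Q_{\Fi_{e_i}}=\PD[D_i]$, and $Q_v\star Q_{v'}=Q_{v+v'}$ for all $v,v'\in N_0$.
\end{cor}
\begin{proof}
For the first claim take $k=1$. For the second, write $v$ and $v'$ as sums of ray generators and concatenate the two lists.
\end{proof}

\section{Rotation classes in the Calabi--Yau setting}\label{Sec CY}

When $c_1(Y)=0$, bubbles do not lower the dimension, and Theorem \ref{Thm key} fails. The next two lemmas take the place of Corollary \ref{Cor Fano}.

\begin{lm}\label{Lm gluing}
If $Y$ is CY, then $Q_v\star Q_{v'}=Q_{v+v'}$ for all $v,v'\in N_0$.
\end{lm}
\begin{proof}
Form the $Y$-bundle $\big((\C^2\setminus0)^2\times Y\big)/(\C^*)^2$ over $\P^1\times\P^1$, with the two factors acting on $Y$ by $\Fi_v^{-1}$ and $\Fi_{v'}^{-1}$. Over a smooth curve of bidegree $(1,1)$ it restricts to $E_{v+v'}$. When that curve degenerates to a union of two rulings, it restricts to $E_v$ and $E_{v'}$ joined along a fibre. The divisors $\widehat D_j$ extend over the whole bundle, so the weights $\Omega$ add. The function
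$$\sum_a|\tau|^{2\langle m_a,v\rangle}\,|\tau'|^{2\langle m_a,v'\rangle}\,|\chi^{m_a}(y)|^2$$
is proper and plurisubharmonic. So Lemma \ref{Lm max} confines all stable sections through $C$ to one compact set throughout the degeneration.

The gluing theorem for sections \cite{Sei97}, \cite[Sec.11.4]{MS12} therefore applies as in the closed case. It says that the count over a smooth curve equals the count of pairs of sections over the two rulings that meet at the node. Let $S_{v'}(\alpha)$ be the class defined by sections of $E_{v'}$ with one constraint $\alpha\in H^*(Y;\k)$ in addition to $C$. Putting $C$ on the component $E_{v'}$ gives $Q_{v+v'}=S_{v'}(Q_v)$. Now degenerate $E_{v'}$ to $E_{v'}\cup E_0$, with both $\alpha$ and $C$ on the trivial component. This gives $S_{v'}(\alpha)=\alpha\star Q_{v'}$.
\end{proof}

\begin{lm}\label{Lm leading}
If $Y$ is CY, then $Q_{\Fi_{e_i}}=\PD[D_i]+(T^{>0}\textrm{-terms})\in H^2(Y;\k)$.
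\end{lm}
\begin{proof}
Let $s$ be an $I$-holomorphic section of $E_{e_i}$. Choose $p$ in the relative interior of the face of $\Delta$ cut out by those $j$ with $s\subset\widehat D_j$. For those $j$, the coefficient of $d_j(s)$ in \eqref{Eq Omega} vanishes. For all other $j$ we have $d_j(s)\geq0$. Hence
$$\Omega(s)\geq\langle p,e_i\rangle\geq\lambda_i.$$
If equality holds, then $s$ lies in $\widehat D_i=\P^1\times D_i$. It is then a sphere in $D_i$ of area $\Omega(s)-\lambda_i=0$, so it is constant.

Bubbles strictly increase $\Omega$. So no stable section has $\Omega<\lambda_i$, and those with $\Omega=\lambda_i$ are the constant sections in $D_i$. These are regular, because their vertical tangent bundle is $\cO^{\oplus(n-1)}\oplus\cO(-1)$. By (S3), after moving $C$ to be transverse to $D_i$, they contribute $T^{\lambda_i}\PD[D_i]$ to $Q_{e_i}$. Finally, since $c_1(Y)=0$, every section has the same $d(s)=-1$ as the constant ones. So only cycles with $\dim C=1$ contribute.
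\end{proof}

In the CY case we can thus write $Q_{\Fi_{e_i}}=\sum_jA_{ij}\PD[D_j]$, for a matrix $A=\mathrm{Id}+(T^{>0}\textrm{-terms})$. The forms $\widetilde x_i=\sum_j(A^{-1})_{ij}x_j$ are as required in \eqref{Eq linear}.

\section{Presentation of quantum and symplectic cohomology}

\subsection{Quantum cohomology}
Part (1) of Theorem \ref{Thm main} is contained in Corollary \ref{Cor Fano} and Lemma \ref{Lm leading}. By Corollary \ref{Cor Fano} and Lemma \ref{Lm gluing}, the map $z^v\mapsto Q_v$ is a $\k$-algebra homomorphism $\k[N_0]\to QH^*(Y)$. Composing it with $\theta$ gives
$$\phi:\k[x_1,\ldots,x_r]\to QH^*(Y),\qquad\phi(x^v)=Q_{\Fi_v}.$$
By Lemma \ref{Lm monoid}(1), $\phi$ kills the relations \eqref{Eq QSR}. Since $\phi(\widetilde x_i)=\PD[D_i]$, it also kills \eqref{Eq linear}. So part (2) of Theorem \ref{Thm main} follows from the next lemma.

\begin{lm}\label{Lm rank}
The map $\phi$ is surjective, with kernel $\cJ$.
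\end{lm}
\begin{proof}
Let $P_\ell$ be the space of polynomials of degree at most $\ell$, and let $h_\ell=\dim_\B H^{\leq2\ell}(Y;\B)$. We use twice that a matrix with entries in $\k$, involving no negative powers of $T$, has rank at least that of its reduction at $T=0$.

Consider the products of a monomial with a generator of $\cJ$ that lie in $P_\ell$. By Lemma \ref{Lm monoid}(2), at $T=0$ they reduce to a spanning set for the classical relations (T3) of degree at most $\ell$. So
\begin{equation}\label{Eq codim}
\dim_\k P_\ell/(\cJ\cap P_\ell)\leq h_\ell.
\end{equation}
On the other hand, $\phi$ maps $P_\ell$ to $H^{\leq2\ell}(Y;\k)$, and at $T=0$ it reduces to the classical surjection in (T3). So $\phi|_{P_\ell}$ has rank $h_\ell$. Since $\cJ\subset\ker\phi$, we get $\cJ\cap P_\ell=\ker\phi\cap P_\ell$. Now let $\ell\to\infty$.
\end{proof}

\subsection{Symplectic cohomology}\label{Sec SH}

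\begin{proof}[Proof of Theorem \ref{Thm main}(3)]
Since $\ker\theta\subset\ker\phi=\cJ$, we have $QH^*(Y)\cong\k[N_0]/\theta(\cJ)$. The ideal $\theta(\cJ)$ is generated by the images of the linear relations. By Lemma \ref{Lm monoid}(3), inverting $x^v$ for any $v\in N_+$ has the same effect as inverting all the $x_i$. So by Theorem \ref{Thm localisation},
$$SH^*(Y,\Fi_v)\cong QH^*(Y)[Q_{\Fi_v}^{-1}]\cong\k[x_1^{\pm1},\ldots,x_r^{\pm1}]/\cJ\cong\k[N]/\theta(\cJ).$$
If $Y$ is Fano, $\theta$ sends the linear relation for the $a$-th basis vector of $M$ to $z_a\partial_{z_a}W$. So the last ring is $\Jac(W)$.

If $Y$ is CY, then $\cJ$ is homogeneous and of finite codimension. So the $x_i$ are nilpotent, and the rings above vanish. The bound \eqref{Eq codim} depends only on the generators at $T=0$, so the same reasoning applies to the ideal $\cJ'$ defined using $x_i$ in place of $\widetilde x_i$. Thus $\k[x_1^{\pm1},\ldots,x_r^{\pm1}]/\cJ'=0$. As $\Jac(W)$ is a quotient of this ring, it vanishes too.
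\end{proof}

\subsection{The equivariant case}

\begin{proof}[Proof of Theorem \ref{Thm equiv}]
For an $S^1$-space $X$ and $B=\C P^K$, write $X_B=S^{2K+1}\times_{S^1}X$. Equivariant products and rotation classes are defined by the counts of Section \ref{Sec counting}, carried out in the fibres of $(E_w)_B\to B$, with $J$ depending on the point of $B$. The test cycles are the $C_B$, which span equivariant homology as $C$ and $K$ vary.

The torus is abelian, so $I$, $G$, $\rho_w$ and the $\widehat D_j$ are all $S^1$-invariant and pass to these bundles. Each bubble lies in a single copy of $Y$, so the bounds on Chern numbers are unchanged. Sections \ref{Sec Fano} and \ref{Sec CY} therefore apply, with $\dim C_B$ in place of $\dim C$ in every dimension formula. They give the stated formulas for $EQ_{\Fi_{e_i}}$, and the multiplicativity of the classes $T^{\min H_w}EQ_{\Fi_w}$.

The classes $[D_i]_{S^1}$ satisfy the classical Stanley--Reisner relations. They also satisfy $\sum\langle\xi,e_i\rangle[D_i]_{S^1}=\langle\xi,v\rangle u$, because $\chi^\xi$ has weight $\langle\xi,v\rangle$. In particular they span $H^2_{S^1}(Y;\B)$, so the forms $\widetilde x_i$ exist. The module $H^*_{S^1}(Y;\B)$ is free over $\B[u]$, and modulo $u$ these relations become (T3). By the graded Nakayama lemma they give a presentation of $H^*_{S^1}(Y;\B)$.

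The proof of Lemma \ref{Lm rank} now applies with $u$ as one more variable. Tensoring over $\k[u]$ with $\ku$ gives the presentation of $E^-QH^*(Y)$. We then localise as in Section \ref{Sec SH}. In the Fano case, $\theta$ sends the relations \eqref{Eq equiv linear} to the elements $z_a\partial_{z_a}W-v_au$.
\end{proof}

\section{Example: the Calabi--Yau surface $\cO(-2)\to\P^1$}\label{Sec example}

This section justifies Remark \ref{Rmk CY}. It is not used in the proofs above.

Take $\B=\Q$. The rays are $e_0=(0,1)$ and $e_\pm=(\pm1,1)$. The divisor $D_0$ is the zero section, and $D_\pm$ are fibres. Put $h=\PD[D_\pm]$, so that $\PD[D_0]=-2h$, and put $q=T^{\omega(D_0)}$. The uncorrected linear relations include $x_0+x_++x_-$.

We compute the coefficient of $q$ in each rotation class. For $v\in\{e_0,e_\pm\}$, the bundle $E_v$ is the total space of a line bundle $\mathcal L$ over the ruled surface $S=\widehat D_0$. The stable sections that contribute lie in $S$ and form a complete linear system $|\Gamma|$:
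\begin{itemize}
\item For $v=e_0$, we have $S=\P^1\times\P^1$ and $\mathcal L=\cO(-1,-2)$. The system $|\Gamma|\cong\P^3$ consists of the curves of bidegree $(1,1)$.
\item For $v=e_\pm$, the surface $S$ is $\P^2$ blown up at a point, and $\mathcal L$ is the pull-back of $\cO(-2)$. The system $|\Gamma|\cong\P^2$ consists of the total transforms of lines.
\end{itemize}
In both cases the curves are unobstructed in $S$, and $H^*(S,\mathcal L)=0$. So the obstruction space at $\Gamma$ is
$$H^1(\Gamma,\mathcal L)\cong H^2(S,\mathcal L(-\Gamma)),$$
of dimension two and one respectively. This isomorphism depends on the equation of $\Gamma$, so the obstruction bundle is $\cO(-1)^{\oplus2}$ over $\P^3$ in the first case, and $\cO(-1)$ over $\P^2$ in the second. The invariant is obtained by evaluating the Euler class of this bundle at $\infty$. Passing through a given point of $S$ is a hyperplane condition, so the result is $+[D_0]$ in the first case and $-[D_0]$ in the second. Hence
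$$Q_{\Fi_{e_0}}=-2(1+q)h+O(q^2),\qquad Q_{\Fi_{e_\pm}}=(1+2q)h+O(q^2),$$
and
$$Q_{\Fi_{e_0}}+Q_{\Fi_{e_+}}+Q_{\Fi_{e_-}}=2qh+O(q^2)\neq0.$$
So $x_i\mapsto Q_{\Fi_{e_i}}$ does not descend to the quotient by the uncorrected linear relations.

\end{document}
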